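# Exact third-order contact of strongly interacting fermions, with its trap and finite-range corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contact of a unitary Fermi gas has a high-temperature expansion with universal coefficients. Beyond second order these have been known only numerically. We solve the third order exactly, for any harmonic trap frequency and any mass ratio below the Efimov threshold. The ratio of the third contact coefficient to the second is a Mehler–Fock transform of elementary functions. We also obtain the corrections linear in the effective range $r_e$. The correction to the third virial coefficient is an elementary series. The correction to the homogeneous contact first appears at third order in the fugacity, and is one integral per partial wave. For a homogeneous gas with equal masses we find $c_3=-0.139892+0.0230\,r_e/\lambda$, where $\lambda$ is the thermal wavelength. All three formulas reproduce the independent solution for an infinitely heavy impurity.

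## I. Introduction

A Fermi gas with resonant interactions has no small coupling constant, so exact results for it are scarce. Its short-distance correlations are governed by Tan's contact $\mathcal I$, which also gives the response of the energy to the inverse scattering length $a_s^{-1}$ [1]. The temperature dependence of the contact has become a demanding test of many-body calculations [2] and experiments [3].

At high temperature, the contact density at unitarity has the expansion
$$\mathcal C=\frac{16\pi^2}{\lambda^4}\left[c_2z^2+c_3z^3+\cdots\right],\qquad c_n=\frac{\partial\Delta b_n}{\partial(\lambda/a_s)}.\tag{1}$$
Here $z$ is the fugacity and $\Delta b_n$ is the interaction part of the $n$-th virial coefficient. Yu, Bruun and Baym obtained the leading term, $c_2=1/\pi$ [4]. Hu, Liu and Drummond [5] found the second coefficient exactly in a harmonic trap. They also estimated $c_3\simeq-0.141$ by summing trapped three-body levels and extrapolating to zero trap frequency.

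Later work on these coefficients has been numerical. Diagrammatic calculations give the current benchmark, $c_3=-0.1399(1)$ [2, 6, 7]. Yan and Blume computed the thermal contact of three trapped fermions level by level [8]. Hou and Drut reached fifth order by extrapolating in an imaginary-time step [9]. Ngampruetikorn, Parish and Levinsen computed $\Delta b_3$ at finite effective range [10].

The closest analytic work concerns $\Delta b_3$ itself, at $a_s^{-1}=r_e=0$. Castin and Werner [11] and Gao, Endo and Castin [12] summed the three-body spectrum by the residue theorem, an idea that we use here. Their calculation needs only the energies, whereas the contact also needs the normalized short-distance amplitude of every state. The three-body contact, a different observable fixed by the lowest hyperangular channel, was recently obtained at high temperature in Ref. [13].

This paper has two main results.

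First, we sum the contacts of all three-body states in closed form, Eq. (16). The formula holds at every trap frequency and for every mass ratio below 13.607. It involves no spectrum, integral equation or extrapolation. For equal masses it gives two more digits of $c_3$ than the benchmark.

Second, we go beyond the zero-range limit assumed in Ref. [5]. We find the terms linear in $r_e$ in both $\Delta b_3$ and $c_3$, Eqs. (24) and (28), for mass ratios below 12.313. Together they determine the leading finite-range correction to the high-temperature contact at fixed density.

Section II sets up the three-body problem. The contact coefficient is derived in Sec. III and the range corrections in Sec. IV. Section V checks the formulas in a solvable limit and applies them to equal masses, and Sec. VI concludes. Convergence estimates and arithmetic are in the appendices.

## II. Virial expansion and the three-body problem

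### A. Contact coefficients

We consider two species with masses $m_\uparrow,m_\downarrow$ and reduced mass $m_r$, in an isotropic trap of common frequency $\omega$. We set $\hbar=k_B=2m_r=1$ and write $\beta=1/T$, $\lambda=\sqrt{2\pi\beta}$ and $\tilde\omega=\beta\omega$. Interactions change the logarithm of the grand partition function by
$$Z_1\left[B_{11}z_\uparrow z_\downarrow+B_{21}z_\uparrow^2z_\downarrow+B_{12}z_\uparrow z_\downarrow^2+\cdots\right],$$
where $Z_1$ is the one-particle partition function. Removing the centre of mass gives
$$B_{11}=\Delta Z_{11},\qquad B_{21}=\Delta Z_{21}-Z_1\Delta Z_{11}.\tag{2}$$
Here $\Delta Z$ is the interaction shift of a relative partition function. Interchanging the masses gives $B_{12}$.

The trapped contact coefficients at unitarity are
$$c_{2,T}=\frac12\frac{\partial B_{11}}{\partial(\lambda/a_s)}=\frac{1}{2\sqrt2\,\pi}\sqrt{\frac{\tilde\omega}{\sinh\tilde\omega}},\qquad c_{3,T}=\frac{\partial B_{21}}{\partial(\lambda/a_s)},\tag{3}$$
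with the value of $c_{2,T}$ taken from Ref. [5]. The homogeneous coefficients follow as $\tilde\omega\to0$ [5, 12]. For equal masses, $\Delta b_2=\sqrt2B_{11}$, $\Delta b_3=3^{3/2}B_{21}$ and $c_3=3^{3/2}c_{3,T}$ in this limit.

Let $\mathbf r$ be the separation of an $\uparrow\downarrow$ pair and $\boldsymbol\rho$ the mass-scaled coordinate of the second $\uparrow$ atom. The relative Hamiltonian is $-\nabla_r^2-\nabla_\rho^2+\omega^2R^2/4$, with $R^2=r^2+\rho^2$. The boundary condition is $\psi\simeq(1/r-1/a_s)A(\boldsymbol\rho)$ as $r\to0$. For a normalized eigenstate we use the known relations [1, 14]
$$\frac{\partial E}{\partial a_s^{-1}}=-4\pi\sum_{\rm pairs}\langle A|A\rangle,\qquad
\frac{\partial E}{\partial r_e}=2\pi\sum_{\rm pairs}\Big\langle A\Big|E+\nabla_\rho^2-\frac{\omega^2\rho^2}{4}\Big|A\Big\rangle.\tag{4}$$
They hold at any $a_s$, independently of the details of the short-range interaction.

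The term $Z_1\Delta Z_{11}$ in Eq. (2) describes the same six-dimensional oscillator, with one interacting pair and no antisymmetrization. We call this the reference problem and label it by a superscript 0.

### B. Hyperangular functions

At unitarity the eigenstates separate as $\psi=R^{-2}f(R)\Phi$ [15]. The hyperangular part obeys $(4-\nabla^2_{S^5})\Phi=s^2\Phi$, and
$$-f''-\frac{f'}{R}+\Big(\frac{s^2}{R^2}+\frac{\omega^2R^2}{4}\Big)f=Ef,\qquad E=(s+1+2q)\omega,\tag{5}$$
with $q=0,1,\dots$ and $\int f^2R\,dR=1$.

Put $r=R\cos\theta$ and $\rho=R\sin\theta$. For any complex $s$, Efimov's solution of the hyperangular equation is
$$\Phi_s=(1-\mathcal P)\,\frac{u_l(\theta)\,Y_{lm}(\hat{\boldsymbol\rho})}{\sin\theta\cos\theta},\qquad -u_l''+\frac{l(l+1)}{\sin^2\theta}u_l=s^2u_l .\tag{6}$$
Here $\mathcal P$ exchanges the identical fermions and $u_l$ is regular at $\theta=0$. These functions are elementary:
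$$u_0=\sin s\theta,\qquad u_1=s\cos s\theta-\cot\theta\sin s\theta,$$
$$u_{l+1}=(l^2-s^2)u_{l-1}-(2l+1)\cot\theta\,u_l,\qquad u_l'(\pi/2)=u_{l+1}(\pi/2).\tag{7}$$

Define the mass angle by $\sin\nu=m_\uparrow/(m_\uparrow+m_\downarrow)$. At $r=0$ the exchanged term in Eq. (6) has $\theta=\nu$ and $\hat{\boldsymbol\rho}\to-\hat{\boldsymbol\rho}$. Therefore
$$\Phi_s\simeq u_l(\pi/2)\left[\frac Rr-F_l(s)\right]Y_{lm}\qquad(r\to0),\tag{8}$$
where $F_l=F_l^0\Lambda_l$ and
$$F_l^0=\frac{u_l'(\pi/2)}{u_l(\pi/2)},\qquad \Lambda_l=1+(-1)^lk_l,\qquad k_l=\frac{2}{\sin2\nu}\frac{u_l(\nu)}{u_l'(\pi/2)}.\tag{9}$$
All of these are even in $s$, and $\Lambda_l$ is Efimov's function. In the reference problem $F_l^0$ replaces $F_l$.

At $s=1/2$, substitution in Eq. (6) shows that $u_l\propto\sqrt{\sin\theta}\,\tan^{l+1/2}(\theta/2)$. Hence
$$F_l^0(\tfrac12)=l+\tfrac12,\qquad k_l(\tfrac12)=\frac{\tan^{l+1/2}(\nu/2)}{(l+\frac12)\cos\nu\sqrt{\sin\nu}}.\tag{10}$$

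We assume $k_1(0)<1$, that is, $m_\uparrow/m_\downarrow<13.607$. All eigenvalues $s^2$ are then positive (Appendix A).

### C. Contact amplitudes as residues

Fix $l$ and $m$. Let $\Phi_j$ be the normalized eigenfunctions, with exponents $s_j>0$ and $\Phi_j\simeq A_jY_{lm}R/r$ as $r\to0$. Apply Green's identity to $\Phi_j$ and $\Phi_s$. The two interacting pairs give equal boundary terms, so that
$$(s_j^2-s^2)\langle\Phi_j|\Phi_s\rangle=8\pi A_j^*\,u_l(\pi/2)F_l(s).$$

Now expand $\Phi_s$ in the $\Phi_j$ and compare coefficients of $R/r$. This can be done term by term, because $\Phi_s$ lies in the form domain of the zero-range operator and the amplitude is continuous on that domain. The result is
$$\frac{1}{F_l(s)}=\sum_j\frac{\gamma_j}{s_j^2-s^2},\qquad \gamma_j=8\pi|A_j|^2.\tag{11}$$
The full amplitude is $A(\boldsymbol\rho)=A_jf(\rho)Y_{lm}/\rho$, and Eq. (4) becomes
$$\frac{\partial E}{\partial a_s^{-1}}=-\gamma_j\langle R^{-1}\rangle.\tag{12}$$

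Equations (11) and (12) also hold for the reference problem, with $F_l^0$ and $\gamma_j^0=4\pi|A_j^0|^2$. All the required normalization constants are therefore residues of one elementary function,
$$G_l(s)=\frac1{F_l(s)}-\frac1{F_l^0(s)}=-\frac{(-1)^lk_l(s)}{F_l^0(s)\Lambda_l(s)}.\tag{13}$$

## III. Exact third contact coefficient

### A. The trapped case

Equation (5) is a two-dimensional radial oscillator. Its diagonal heat kernel is
$$\sum_qe^{-\beta E}f^2R\,dR=\tfrac12e^{-xy}I_s(y)\,dy,\qquad x=\cosh\tilde\omega,\quad y=\frac{\omega R^2}{2\sinh\tilde\omega}.$$
We use the integral $\int_0^\infty y^{-1/2}e^{-xy}I_s(y)\,dy=\sqrt{2/\pi}\,Q_{s-1/2}(x)$, where $Q$ is the Legendre function of the second kind [16]. It gives
$$\sum_qe^{-\beta E}\langle R^{-1}\rangle=\frac12\sqrt{\frac{\omega}{\pi\sinh\tilde\omega}}\;Q_{s-1/2}(x).$$
On multiplying by $\beta/\lambda$, the prefactor becomes exactly $c_{2,T}$. Equations (2) and (12) thus yield
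$$c_{3,T}=c_{2,T}\sum_l(2l+1)\,\mathcal S_l\big[Q_{s-1/2}(x)\big],\qquad
\mathcal S_l[h]\equiv\sum_j\gamma_jh(s_j)-\sum_j\gamma_j^0h(s_j^0).\tag{14}$$

By Eq. (11), the residue of $s/F_l$ at $s_j$ is $-\gamma_j/2$. We integrate $s\,h(s)G_l(s)$ up the imaginary axis and close the contour to the right. For the functions $h$ used here the arc does not contribute (Appendix A). Since $G_l$ is even,
$$\mathcal S_l[h]=\frac i\pi\int_0^\infty dS\,S\,[h(iS)-h(-iS)]\,G_l(iS)+2\sum{\rm Res}\,[s\,h\,G_l].\tag{15}$$
The last sum runs over the poles of $h$ in the right half-plane.

The function $Q_{s-1/2}$ has no such pole. It satisfies $Q_{iS-1/2}-Q_{-iS-1/2}=-i\pi\tanh(\pi S)P_{iS-1/2}$ [16]. We arrive at our first result,
$$\boxed{\;\frac{c_{3,T}}{c_{2,T}}=J(\tilde\omega)=\sum_{l=0}^\infty(2l+1)\int_0^\infty dS\;S\tanh(\pi S)\,P_{iS-1/2}(\cosh\tilde\omega)\,G_l(iS).\;}\tag{16}$$
This is a Mehler–Fock transform. Temperature and trap frequency enter only through the Legendre function, and the masses only through $G_l$. The sum and the integral converge exponentially, uniformly in $\tilde\omega$ (Appendix A).

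### B. The homogeneous case

Uniform convergence allows us to set $\tilde\omega=0$, where $P_{iS-1/2}=1$. With $k_l$ evaluated at $s=iS$,
$$J(0)=-\sum_l(2l+1)\int_0^\infty dS\,\frac{(-1)^lw_lk_l}{1+(-1)^lk_l},\qquad w_l=\frac{S\tanh\pi S}{F_l^0(iS)}.\tag{17}$$
For equal masses, $c_3=(3/2)^{3/2}J(0)/\pi$.

We rederive Eq. (17) without the trap, since the method is needed in Sec. IV B. At energy $-\epsilon=-\kappa^2$, the Skorniakov–Ter-Martirosian operator [17, 18] is
$$M=D+\mathcal K-a_s^{-1}-\tfrac12r_eD^2,\qquad D=\sqrt{p^2+\kappa^2},$$
$$\mathcal K(\mathbf p,\mathbf q)=\frac{1}{2\pi^2\cos\nu}\;\frac{1}{p^2+q^2+2\sin\nu\,\mathbf p\cdot\mathbf q+\kappa^2\cos^2\nu}.\tag{18}$$
This form is exact in the two-channel model, where $r_e\le0$. By Eq. (4), terms linear in $r_e$ do not depend on that choice of model.

Up to a constant factor, $M$ is the Schur complement obtained by eliminating the three-atom sector from $H+\epsilon$. Interactions therefore shift the trace of the resolvent by ${\rm Tr}\,M^{-1}\partial_\epsilon M$. The reference problem has $M^0=M-\mathcal K$, so
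$$\int_0^\infty d\beta\,e^{-\beta\epsilon}B_{21}={\rm Tr}\,\partial_\epsilon\left[\ln M-\ln M^0\right].\tag{19}$$

At $a_s^{-1}=r_e=0$, a decaying solution of the free equation with amplitude $A$ behaves as $A/r-MA$. Take the solution $R^{-2}K_{iS}(\kappa R)\Phi_{iS}$, with $K$ the modified Bessel function. Equation (8) then gives
$$M\left[\frac{K_{iS}(\kappa\rho)}{\rho}Y_{lm}\right]=F_l(iS)\,\frac{K_{iS}(\kappa\rho)}{\rho^2}Y_{lm}.$$
We invert this by the Kontorovich–Lebedev transform, which was applied to zero-range problems in Ref. [19]. On the radial function $\rho A$, the kernel of $M^{-1}$ is
$$\frac{2}{\pi^2}\int_0^\infty dS\,S\sinh(\pi S)\,\frac{K_{iS}(\kappa\rho)K_{iS}(\kappa\rho')}{F_l(iS)}.$$
Using $\int_0^\infty K_{iS}^2(\kappa\rho)\,d\rho=\pi^2/(4\kappa\cosh\pi S)$, we find
$${\rm Tr}\,[M^{-1}-D^{-1}]=\frac{J(0)}{2\kappa},\tag{20}$$
with $J(0)$ as in Eq. (17). The derivative of Eq. (19) with respect to $a_s^{-1}$ is then $J(0)\epsilon^{-3/2}/4$. Laplace inversion returns $c_{3,T}=J(0)/(2\sqrt2\,\pi)$, as before.

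The derivation of Eq. (20) is unchanged if the exchange term is given a small weight $\eta$, so that $\mathcal K\to\eta\mathcal K$ and $k_l\to\eta k_l$. The terms linear in $\eta$ give a sum rule:
$$\sum_l(2l+1)(-1)^l\int_0^\infty w_lk_l\,dS=2\kappa\int d^3p\,\frac{\mathcal K(\mathbf p,\mathbf p)}{p^2+\kappa^2}=\frac{1}{\cos\nu\,(1+\sin\nu)\big[1+\sqrt{(1-\sin\nu)/2}\,\big]}.\tag{21}$$

## IV. Finite-range corrections

In this section we assume $k_1(\frac12)<1$, that is, $m_\uparrow/m_\downarrow<12.313$. Then every $s_j$ exceeds $1/2$. For larger mass ratios the leading range correction is no longer linear [12].

### A. Third virial coefficient

Equation (5) implies
$$\Big(E+\nabla_\rho^2-\frac{\omega^2\rho^2}{4}\Big)\frac{fY_{lm}}{\rho}=\Big[-\frac{f'}{\rho}+\frac{s^2-l(l+1)}{\rho^2}f\Big]\frac{Y_{lm}}{\rho}.$$
Insert this in Eq. (4) and integrate the $ff'$ term by parts. There is no boundary term, since $f\sim\rho^{s_j}$ with $s_j>1/2$. This extends the $l=0$ result of Ref. [14] to
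$$\frac{\partial E}{\partial r_e}=\frac{\gamma_j}{2}\Big[s_j^2-l(l+1)-\frac12\Big]\langle R^{-3}\rangle.\tag{22}$$

Integrating the Bessel integral of Sec. III A over $x$ gives
$$\sum_qe^{-\beta E}\langle R^{-3}\rangle=\frac{1}{4\sqrt\pi}\Big(\frac{\omega}{\sinh\tilde\omega}\Big)^{3/2}U(s),$$
$$U(s)=\int_x^\infty Q_{s-1/2}(t)\,dt=\frac{xQ_{s-1/2}(x)-Q_{s+1/2}(x)}{s-\frac12}=\frac1{s^2-\frac14}-\int_1^xQ_{s-1/2}(t)\,dt.\tag{23}$$
The last two forms continue $U$ to ${\rm Re}\,s\ge0$. Thus
$$\frac{\partial B_{21}}{\partial(r_e/\lambda)}=-\frac{1}{4\sqrt2}\Big(\frac{\tilde\omega}{\sinh\tilde\omega}\Big)^{3/2}\sum_l(2l+1)\,\mathcal S_l[h_l],\qquad h_l=\Big[s^2-l(l+1)-\frac12\Big]U(s).$$

The function $h_l$ has a pole at $s=1/2$, with residue $-(l+\frac12)^2$. By Eq. (10), its contribution to Eq. (15) is
$$-(l+\tfrac12)^2G_l(\tfrac12)=(l+\tfrac12)\big[1-1/\Lambda_l(\tfrac12)\big].$$
The integral in Eq. (15) follows from the last form in Eq. (23). We obtain
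$$\boxed{\;\frac{\partial B_{21}}{\partial(r_e/\lambda)}=-\frac{L+L_T(\tilde\omega)}{2\sqrt2}\Big(\frac{\tilde\omega}{\sinh\tilde\omega}\Big)^{3/2},\qquad L=\sum_{l=0}^\infty\Big(l+\frac12\Big)^2\Big[1-\frac1{\Lambda_l(\frac12)}\Big],\;}\tag{24}$$
where
$$L_T=\sum_l\Big(l+\frac12\Big)\int_0^\infty dS\,S\tanh(\pi S)\Big[S^2+l(l+1)+\frac12\Big]G_l(iS)\int_1^{\cosh\tilde\omega}P_{iS-1/2}(t)\,dt.\tag{25}$$

Since $|P_{iS-1/2}|\le1$, we have $L_T=O(\tilde\omega^2)$. In a homogeneous gas the entire correction is therefore the series $L$, whose terms are given explicitly by Eq. (10).

### B. Third contact coefficient

We now work at $\tilde\omega=0$. For two particles, Eq. (19) is replaced by
$$\int_0^\infty d\beta\,e^{-\beta\epsilon}B_{11}=\partial_\epsilon\ln\big(\kappa-a_s^{-1}-\tfrac12r_e\kappa^2\big).$$
Keeping each parameter to first order gives
$$B_{11}=\frac12+\frac{\lambda}{\sqrt2\,\pi a_s}-\frac{r_e}{2\sqrt2\,\lambda}+\cdots.\tag{26}$$
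There is no term in $r_e/a_s$, because the mixed derivative of the logarithm is independent of $\epsilon$. Hence $c_2$ has no linear range correction.

For three particles, the mixed derivative of Eq. (19) at $a_s^{-1}=r_e=0$ is
$$\int_0^\infty d\beta\,e^{-\beta\epsilon}\,\frac{\partial^2B_{21}}{\partial a_s^{-1}\partial r_e}=-\frac12{\rm Tr}\,\partial_\epsilon X,\qquad X=M^{-1}D^2M^{-1}-1.\tag{27}$$

We use radial functions in $L^2(dp)$. Since $X$ is dimensionless, its diagonal kernel in partial wave $l$ has the form $\phi_l(p/\kappa)/p$, with $\phi_l(0)=0$. The trace is then the integral of a total derivative:
$$\int_0^\infty\frac{dp}{p}\,\partial_\epsilon\phi_l(p/\kappa)=-\frac{\phi_l(\infty)}{2\epsilon}.$$
The limit $\phi_l(\infty)$ is given by the zero-energy operator (Appendix B).

At zero energy $Mp^{s-1}=\Lambda_l(s)p^s$ [17, 18], and $\Lambda_l$ has neither zeros nor poles for $|{\rm Re}\,s|\le1/2$. Applying the three factors of $X+1$ in turn gives
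$$(X+1)\,p^{iS-1/2}=\frac{p^{iS-1/2}}{\Lambda_l(iS-\frac12)\Lambda_l(iS+\frac12)}=\frac{p^{iS-1/2}}{|\Lambda_l(\frac12+iS)|^2}.$$
The functions $p^{iS-1/2}/\sqrt{2\pi}$ are complete and delta-normalized. Hence $\phi_l(\infty)$ is the integral of the eigenvalue of $X$ with measure $dS/2\pi$. Inverting the Laplace transform in Eq. (27), we find
$$\boxed{\;\frac{\partial c_{3,T}}{\partial(r_e/\lambda)}\bigg|_{\tilde\omega=0}=\frac{\chi}{4\pi},\qquad \chi=\sum_{l=0}^\infty(2l+1)\int_0^\infty dS\left[\frac{1}{|\Lambda_l(\frac12+iS)|^{2}}-1\right].\;}\tag{28}$$

## V. Large-$T$ contact

### A. An infinitely heavy impurity

For $m_\downarrow\to\infty$ the two light fermions move independently in a fixed potential, as exploited in Ref. [20]. Then, for any $a_s$ and $r_e$,
$$B_{21}(\beta)=\tfrac12B_{11}(\beta)^2-\tfrac12B_{11}(2\beta).$$
At unitarity $B_{11}=1/[2\cosh(\tilde\omega/2)]$. Differentiating with Eqs. (3) and (26), we must find
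$$J=\frac1{\cosh(\tilde\omega/2)}-\sqrt{\frac{2}{\cosh\tilde\omega}},\qquad L=\frac{2-\sqrt2}{4},\qquad \chi=-1.\tag{29}$$

In our formulas this is the limit $\nu\to0$. Only $l=0$ survives, with $k_0=1/\cos(\pi s/2)$.

- In Eq. (16), $S\tanh(\pi S)G_0=2[1-\cosh(\pi S/2)]/\cosh\pi S$. The transform [16]
$$\int_0^\infty dS\,\frac{\cosh S\vartheta}{\cosh\pi S}P_{iS-1/2}(x)=\frac{1}{\sqrt{2(x+\cos\vartheta)}}$$
then reproduces $J$ at every $\tilde\omega$.
- In Eq. (24), $k_0(\frac12)=\sqrt2$ gives $L=(2-\sqrt2)/4$.
- In Eq. (28), the integrand is $-\sqrt2/[\cosh(\pi S/2)+1/\sqrt2]$, whose integral is $-1$.

All three agree with Eq. (29).

### B. Equal masses

For $\nu=\pi/6$, Appendix C gives
$$J(0)=-0.239225,\qquad L=-0.137423,\qquad \chi=0.0557.\tag{30}$$
To first order in the range, the homogeneous coefficients at unitarity are
$$c_3=-0.139892+0.0230\,\frac{r_e}{\lambda},\qquad \Delta b_3=-0.355103+0.25246\,\frac{r_e}{\lambda}.\tag{31}$$
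The constant in $\Delta b_3$ is the known zero-range value [5, 12]. Our $c_3$ agrees with the diagrammatic result $-0.1399(1)$. The estimate $-0.141$ of Ref. [5] is too large in magnitude by 0.8%.

In a trap, Eq. (16) also gives the finite-size correction at zero range,
$$c_{3,T}=-0.0269223\left[1-0.49\,\tilde\omega^2+O(\tilde\omega^4)\right].\tag{32}$$
In relative terms this is about six times the correction $-\tilde\omega^2/12$ to $c_{2,T}$.

Finally, we eliminate the fugacity. For a homogeneous gas of density $n$, the number equation is
$$\tilde n\equiv\frac{n\lambda^3}{2}=\frac{4}{3\sqrt\pi}\Big(\frac{T_F}{T}\Big)^{3/2}=z+2b_2z^2+\cdots.$$
Adding the ideal-gas part $-2^{-5/2}$ to $\Delta b_2$ from Eq. (26) gives $b_2=3/(4\sqrt2)-r_e/(2\lambda)$. The relative correction to the leading term of Eq. (1) is $(\pi c_3-4b_2)\tilde n$, so
$$\frac{\mathcal I}{Nk_F}=\frac{16}{3}\frac{T_F}{T}\left[1-\Big(2.56081-2.072\,\frac{r_e}{\lambda}\Big)\tilde n+O(\tilde n^2)\right].\tag{33}$$
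For a large trapped cloud, the $n$-th coefficients are divided by $n^{3/2}$ and $\tilde n$ is replaced by $\tilde n_T=(T_F/T)^3/6$ [5]. This gives
$$\Big(\frac{\mathcal I}{Nk_F}\Big)_T=\frac{\sqrt{2\pi}}{6}\Big(\frac{T_F}{T}\Big)^{5/2}\left[1-\Big(0.989225-0.746\,\frac{r_e}{\lambda}\Big)\tilde n_T+O(\tilde n_T^2)\right].\tag{34}$$
In both geometries a positive effective range raises the high-temperature contact at fixed atom number. A narrow Feshbach resonance, for which $r_e<0$, lowers it.

## VI. Conclusions

The third contact coefficient of the unitary Fermi gas is now known exactly, at all trap frequencies and all mass ratios without an Efimov effect. The contact amplitudes are residues of an elementary function, and the thermal sum over each breathing ladder is a Legendre function. The linear range corrections follow from Efimov's function at $s=1/2$ and along ${\rm Re}\,s=1/2$.

These formulas provide benchmarks for finite-temperature calculations, including their extrapolation to zero range. They also apply to spin- and mass-imbalanced mixtures.

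Our method does not evaluate the fourth and higher coefficients, for which $F_l$ becomes an integral operator. Nor does it decide the conjecture of Ref. [5] that the contact decreases with temperature through the superfluid transition, which lies outside the virial regime.

## Appendix A: Convergence of the sums and contours

Take real $s^2\le1/4$. The logarithmic derivative $v=u_l'/u_l$ obeys
$$v'+v^2=\frac{l(l+1)}{\sin^2\theta}-s^2,\qquad v\simeq\frac{l+1}{\theta}\quad(\theta\to0).$$
By Sturm comparison, $v$ increases with $l$ and with $-s^2$. It is positive on $(0,\pi/2]$ at $s=1/2$, by the explicit solution, and hence for all $s^2\le1/4$. Since
$$k_l=\frac{2}{\sin2\nu}\,\frac{1}{v(\pi/2)}\exp\Big[-\int_\nu^{\pi/2}v\,d\theta\Big],$$
$k_l$ is positive and decreases with $l$ and with $-s^2$.

It follows that $\Lambda_l(iS)\ge1-k_1(0)$, and that $\Lambda_l(s)\ge1-k_1(\frac12)$ for $s^2\le1/4$. These give the two conditions on the mass ratio.

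Moreover, $k_l(iS)\le[k_l(\frac12)\,k_0(iS)]^{1/2}$, which decays exponentially in both $l$ and $S$. Also $F_l^0(iS)\ge S\coth(\pi S/2)$, so $0\le w_l\le1$. Together with $|P_{iS-1/2}|\le1$, this proves the convergence stated for Eqs. (16) and (25).

For the arc, fix $l$ and $\tilde\omega>0$. At large $|s|$, Eq. (7) gives
$$u_l\propto\sin(s\theta-l\pi/2)+O\big(e^{\theta|{\rm Im}\,s|}/|s|\big).$$
On the semicircles $|s|=l+2j$, with $j$ a large integer, the poles are avoided and
$$G_l=O\big(|s|^{-2}e^{-(\pi/2-\nu)|{\rm Im}\,s|}\big).$$
The representation
$$Q_{s-1/2}(\cosh\tilde\omega)=\int_{\tilde\omega}^\infty\frac{e^{-st}\,dt}{\sqrt{2\cosh t-2\cosh\tilde\omega}}$$
shows that both choices of $h$ are bounded there by a polynomial times $e^{-\tilde\omega\,{\rm Re}\,s}$. The arc integrals therefore vanish exponentially.

## Appendix B: The zero-energy limit of the kernel

Write $X+1=(1+D^{-1}\mathcal K)^{-1}(1+\mathcal KD^{-1})^{-1}$. The radial exchange kernel is
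$$\mathcal K_l(p,q)=\frac{2(-1)^l}{\pi\sin2\nu}\,Q_l\Big(\frac{p^2+q^2+\kappa^2\cos^2\nu}{2pq\sin\nu}\Big).$$
The modulus of the kernel of $\mathcal K_lD^{-1}$ increases as $\kappa\to0$. At $\kappa=0$ its operator norm is $k_l(\frac12)$, which is less than one for $l\ge1$. The Neumann series for the diagonal kernel of $X$ is thus dominated by a convergent zero-energy series. The bound is summable over $l$, so the limit may be taken term by term.

For $l=0$ we use the classical substitution $p=\kappa\sinh\alpha$ [17]. It gives $\mathcal K_0=H(\alpha-\alpha')-H(\alpha+\alpha')$, with
$$H(\alpha)=\frac1{\pi\sin2\nu}\ln\frac{\cosh\alpha+\sin\nu}{\cosh\alpha-\sin\nu}.$$
Thus $1+\mathcal K_0D^{-1}$ is a convolution on odd functions of $\alpha$, with symbol $\Lambda_0(iS)$.

The function $\Lambda_0(s)$ has no zeros for $|{\rm Re}\,s|<1$. The inverse operator is therefore the identity plus a kernel $\tau(\alpha,\alpha')=O(e^{-3|\alpha-\alpha'|/4})$. The diagonal kernel of $X$ with respect to $d\alpha$ is
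$$2\tau(\alpha,\alpha)+\int_0^\infty d\alpha'\,\tau(\alpha,\alpha')^2\,\frac{\cosh\alpha'}{\cosh\alpha}.$$
The last ratio is at most $e^{|\alpha-\alpha'|}$. Dominated convergence then gives the zero-energy kernel as $\alpha\to\infty$.

## Appendix C: Evaluation for equal masses

The evaluation needs only hand arithmetic. The error estimates below are not interval bounds.

**The series $L$.** Here $k_l(\frac12)=b\,t^l/(l+\frac12)$, with $t=2-\sqrt3$ and $b=2-2/\sqrt3$. Summing the part linear in $k_l$ gives
$$L=\frac1{3\sqrt3}-b^2\sum_l\frac{t^{2l}}{\Lambda_l(\frac12)}=0.192450-0.329873=-0.137423.$$

**The integrals.** As in Ref. [20], we speed up the sum over $l$ by treating the lowest exchange term analytically. Define
$$g_1=\sum_l(2l+1)\frac{w_lk_l^2}{\Lambda_l},\qquad g_2=\sum_l(2l+1)(-1)^lw_lk_l,\qquad g_3=\sum_l(2l+1)\frac{k_l^2}{\Lambda_l}$$
at $s=iS$, and $g_4=\sum_l(2l+1)|k_l/\Lambda_l|^2$ at $s=\frac12+iS$. Equations (17) and (21) give
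$$J(0)=-\frac{8}{9\sqrt3}+\int_0^\infty g_1\,dS.$$

In Eq. (28), write $|\Lambda|^{-2}-1=2\,{\rm Re}(\Lambda^{-1}-1)+|k/\Lambda|^2$. Shift the contour of the first term to ${\rm Re}\,s=0$. The diagonal kernel of $\mathcal KD^{-1}$ at $\kappa=0$ gives
$$\sum_l(2l+1)(-1)^l\int_0^\infty k_l\,dS=\frac{1}{\cos\nu\,(1+\sin\nu)}.$$
Hence
$$\chi=-\frac{8}{3\sqrt3}+\int_0^\infty(2g_3+g_4)\,dS.$$

Table I lists the integrands, obtained from Eqs. (7) and (9). For example, at $S=1$ the values of $k_0,\dots,k_3$ are $0.5042341$, $0.0960009$, $0.0186904$, $0.0038793$. Those of $w_0,\dots,w_3$ are $0.9137333$, $0.5431334$, $0.3654933$, $0.2715667$.

| $S$ | $g_1$ | $g_2$ | $g_3$ | $g_4$ |
|---|---|---|---|---|
| 0 | 0 | 0 | 0.729706 | 0.492671 |
| 0.5 | 0.2819199 | 0.46688 | 0.498939 | 0.367752 |
| 1 | 0.1717115 | 0.33243 | 0.201436 | 0.170773 |
| 1.5 | 0.0598453 | 0.13834 | 0.065394 | 0.060596 |
| 2 | 0.0184205 | 0.05033 | 0.019772 | 0.019131 |
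| 2.5 | 0.0055394 | 0.01757 | 0.005899 | 0.005818 |
| 3 | 0.0016753 | 0.00606 | 0.001774 | 0.001764 |
| 3.5 | 0.0005135 | 0.00209 | 0.000541 | 0.000540 |
| 4 | 0.0001596 | 0.00072 | 0.000168 | 0.000167 |
| sum over $S\ge4.5$ | 0.0000738 | 0.00038 | 0.000077 | 0.000077 |

*Table I. Integrands for equal masses. The far tails in $l$ and $S$ are estimated from their geometric decay.*

For these even meromorphic functions, Poisson summation gives
$$\int_0^\infty g\,dS=\frac{g(0)}4+\frac12\sum_{j\ge1}g(j/2)-2\pi i\sum_{{\rm Im}\,S>0}{\rm Res}\,\frac{g(S)}{e^{-4\pi iS}-1}.$$

For $g_1$, the pole at $S=i/2$ contributes
$$\frac{2}{e^{2\pi}-1}\sum_l\frac{k_l(\frac12)^2}{\Lambda_l(\frac12)}=\frac{2.179434}{e^{2\pi}-1}.$$
The pole at $S=i$ contributes $-(16/\sqrt3)/(e^{4\pi}-1)$. The others have ${\rm Im}\,S\ge3/2$ and contribute about $10^{-7}$. Thus
$$\int_0^\infty g_1\,dS=0.2699294+0.0040776-0.0000322=0.2739748.$$
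This gives $J(0)=-0.239225$, with an estimated error below $10^{-6}$.

As a check, the same rule gives $\int g_2\,dS=0.5132$, in agreement with the exact value $8/(9\sqrt3)$.

For $g_3$, the pole at $S=i$ contributes $-(8/\sqrt3)/(e^{4\pi}-1)$, so $\int g_3\,dS=0.57941$. The poles of $g_4$ have $|{\rm Im}\,S|>1.27$ and are negligible at this accuracy, so $\int g_4\,dS=0.43648$. These give $\chi=0.0557$.

Finally, $P_{iS-1/2}(\cosh\tilde\omega)=1-(S^2+\frac14)\tilde\omega^2/4+\cdots$. The table gives $\int(S^2+\frac14)(g_1-g_2)\,dS\simeq-0.39$, which leads to Eq. (32).

## References

[1] S. Tan, Ann. Phys. **323**, 2952, 2971, 2987 (2008).

[2] R. Rossi, T. Ohgoe, E. Kozik, N. Prokof'ev, B. Svistunov, K. Van Houcke and F. Werner, Phys. Rev. Lett. **121**, 130406 (2018).

[3] C. Carcy *et al.*, Phys. Rev. Lett. **122**, 203401 (2019); B. Mukherjee *et al.*, *ibid.* **122**, 203402 (2019).

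[4] Z. Yu, G. M. Bruun and G. Baym, Phys. Rev. A **80**, 023615 (2009).

[5] H. Hu, X.-J. Liu and P. D. Drummond, New J. Phys. **13**, 035007 (2011), arXiv:1011.3845.

[6] X. Leyronas, Phys. Rev. A **84**, 053633 (2011); M. Sun and X. Leyronas, *ibid.* **92**, 053611 (2015).

[7] X.-J. Liu, Phys. Rep. **524**, 37 (2013).

[8] Y. Yan and D. Blume, Phys. Rev. A **88**, 023616 (2013).

[9] Y. Hou and J. E. Drut, Phys. Rev. Lett. **125**, 050403 (2020).

[10] V. Ngampruetikorn, M. M. Parish and J. Levinsen, Phys. Rev. A **91**, 013606 (2015).

[11] Y. Castin and F. Werner, Can. J. Phys. **91**, 382 (2013).

[12] C. Gao, S. Endo and Y. Castin, EPL **109**, 16003 (2015).

[13] X. Leyronas and F. Werner, arXiv:2608.15324.

[14] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[15] V. Efimov, Sov. J. Nucl. Phys. **12**, 589 (1971); F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006); Phys. Rev. A **74**, 053604 (2006).

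[16] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*; NIST Digital Library of Mathematical Functions, Chaps. 10 and 14.

[17] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957); R. A. Minlos and L. D. Faddeev, *ibid.* **14**, 1315 (1962).

[18] Y. Castin and E. Tignone, Phys. Rev. A **84**, 062704 (2011).

[19] G. Gasaneo, S. Ovchinnikov and J. H. Macek, J. Phys. A **34**, 8941 (2001).

[20] S. Endo and Y. Castin, arXiv:2203.00916.
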